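\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\bH}{\mathbf H}
\newcommand{\bn}{\mathbf n}
\newcommand{\mass}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{The shortest intervals in the Matom\"aki--Radziwi{\l}{\l} theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how short the intervals in the Matom\"aki--Radziwi{\l}{\l} theorem
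can be for a given multiplicative function $f$. The function may be complex,
sparse or unbounded. We assume only a moment bound and a non-vanishing condition
on the primes. Let $\cP$ be the average size of $|f|$ near $X$, and let $\bn$ be
a random $X$-smooth integer drawn with weight $|f(n)|/n$. The theorem holds in
$L^1$ for intervals of length $h\to\infty$, with error $o(\cP)$, if and only if
$|f(\bn)|/(h\cP)\to0$ in probability. For $f\ge0$ we also find the transition
profile. Under a mild condition it is Gaussian, and centred at the length
\[
 \exp\Big(\sum_{p\le X}\frac{f(p)\log f(p)-f(p)+1}{p}\Big).
\]
For squares of Hecke eigenvalues of a non-CM holomorphic newform this length has
order $(\log X)^{1/2}$. For Maass forms, the length $(\log X)^{0.55}$ suffices
unconditionally.
\end{abstract}
\maketitle

\section{Introduction}

Matom\"aki and Radziwi{\l}{\l} \cite{MR16} proved that the mean of a
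multiplicative function $f:\N\to[-1,1]$ over $(x,x+h]$ is, for almost all
$x\in[X,2X]$, within $o(1)$ of its mean over $(X,2X]$, however slowly $h$ grows.
When $f$ is sparse or unbounded, the error should be measured against the
average size of $|f|$. Then $h$ has to exceed a length that depends on $f$. In
this paper we find that length.

Write
\[
 S_h(f;x)=\frac1h\sum_{x<n\le x+h}f(n),\qquad
 M=\frac1X\sum_{X<n\le2X}f(n),\qquad
 \cP=\exp\Big(\sum_{p\le X}\frac{|f(p)|-1}{p}\Big).
\]
The formula in question is
\begin{equation}\label{eq:MR}
 S_h(f;x)=\frac1h\int_x^{x+h}u^{it_0}\,du\cdot
 \frac1X\sum_{X<n\le2X}f(n)n^{-it_0}+o(\cP)
\end{equation}
for a suitable real $t_0$. If $t_0=0$, the main term is $M$.

For $|f|\le1$, under a non-vanishing condition on the primes, Matom\"aki and
Radziwi{\l}{\l} \cite[Theorem 1.9]{MR20} obtained \eqref{eq:MR} for almost all
$x$ when $h/H(f;X)\to\infty$, where
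\[
 H(f;X)=\prod_{p\le X}\Big(1+\frac{(|f(p)|-1)^2}{p}\Big).
\]
Mangerel \cite[Theorem 1.7]{Man23} reached the same length for divisor-bounded
functions. What the least admissible length is for a given function was left
open, even for bounded $f$; see \cite[p.~8]{MR20} and \cite[Section 1.1]{Man23}.
The answer is known for the divisor functions $d_k$. Matom\"aki, Radziwi{\l}{\l}
and Tao \cite{MRT19} observed that the formula fails for
$h<(\log X)^{k\log k-k+1-\eps}$, and Sun \cite{Sun24} showed that this exponent
is the true one and that the transition is Gaussian.

We work in a class that contains the bounded and divisor-bounded functions above
and imposes no divisor bound. Fix $A\ge1$ and $0<\alpha\le1/4$. Let $\cM=\cM(X)$
be the set of multiplicative $f:\N\to\mathbb C$ such that
\begin{gather}
 \sum_{p\le y}|f(p)|^{1+\alpha}\log p\le Ay,\qquad
 \sum_{p^\nu\le y,\ \nu\ge2}|f(p^\nu)|\le Ay^{1-\alpha}
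 \qquad(y\ge2),\label{eq:H1}\\
 \sum_{y<p\le y'}\frac{|f(p)|}{p}\ge\alpha\log\frac{\log y'}{\log y}-A
 \qquad(2\le y\le y'\le X^\alpha).\label{eq:H2}
\end{gather}
An integer is $y$-smooth if it has no prime factor larger than $y$. Let $\bn$ be
a random $X$-smooth integer with $\Prob(\bn=n)$ proportional to $|f(n)|/n$, and
put
\[
 \bH=|f(\bn)|/\cP .
\]
The exponents of the primes in $\bn$ are independent, so $\log\bH$ is an explicit
sum of independent random variables.

In the statements of this section $X\to\infty$, both $f$ and the real number $h$
may depend on $X$, and
\[
 h\to\infty,\qquad h\le X .
\]
``Almost all $x$'' means all $x\in[X,2X]$ outside a set of measure $o(X)$.

\begin{theorem}[The shortest length]\label{thm:main}
Let $f\in\cM$. The following are equivalent.
\begin{enumerate}[(i)]
\item $\bH/h\to0$ in probability.
\item There are real numbers $t_0=t_0(X)$ such that
\[
 \frac1X\int_X^{2X}\Big|S_h(f;x)-\frac1h\int_x^{x+h}u^{it_0}du\cdot
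 \frac1X\sum_{X<n\le2X}f(n)n^{-it_0}\Big|\,dx=o(\cP).
\]
\end{enumerate}
If $f$ is real and {\rm(i)} holds, one can take $t_0=0$. If $f\ge0$, then
$M\asymp\cP$, and both conditions are equivalent to
\begin{enumerate}[(i),start=3]
\item $S_h(f;x)=(1+o(1))M$ for almost all $x$.
\end{enumerate}
\end{theorem}

By Markov's inequality, (ii) gives \eqref{eq:MR} for almost all $x$. For
oscillating $f$ the converse needs the $L^1$ form, since \eqref{eq:MR} can hold
merely because most intervals miss all the terms that matter.

For divisor-bounded $f$ one has $\E\bH\asymp H(f;X)$. So the earlier results ask
$h$ to dominate the mean of $\bH$, whereas it only has to dominate the typical
values. Our results are qualitative: in their longer intervals, \cite{MR20} and
\cite{Man23} also give explicit rates.

For non-negative $f$, the distribution function of $\bH$ describes what shorter
intervals contain.

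\begin{theorem}[The profile]\label{thm:profile}
Let $f\in\cM$ be non-negative, and suppose that $|\log(\bH/h)|\to\infty$ in
probability. Then, for almost all $x$,
\[
 S_h(f;x)=\big(\Prob(\bH\le h)+o(1)\big)M .
\]
\end{theorem}

To make these results explicit, let $\ell=\log\log X$, let $\Phi$ be the standard
normal distribution function, and put
\[
 D=\exp\Big(\sum_{p\le X}\frac{|f(p)|\log|f(p)|-|f(p)|+1}{p}\Big),\qquad
 \sigma^2=1+\sum_{p\le X}\frac{|f(p)|\log^2|f(p)|}{p},
\]
with $0\log0=0\log^20=0$.

\begin{corollary}\label{cor:gauss}
Let $f\in\cM$. Statement {\rm(ii)} of Theorem \ref{thm:main} holds if
\begin{equation}\label{eq:cond}
 \sigma^{-1}\log(h/D)\to+\infty .
\end{equation}
Suppose moreover that $\sigma/\log\ell\to\infty$, or that the non-zero values
$|f(p)|$ lie in a fixed compact subset of $(0,\infty)$. Then \eqref{eq:cond} is
also necessary. If in addition $f\ge0$ and $\sigma\to\infty$, then for almost
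all $x$
\[
 S_h(f;x)=\Big(\Phi\Big(\frac{\log(h/D)}{\sigma}\Big)+o(1)\Big)M .
\]
\end{corollary}

We have $y\log y-y+1<(y-1)^2$ for all positive $y\ne1$. For the bounded function
with $f(p^\nu)=1/2$, for instance, the exponent $1/4$ of $\log X$ in \cite{MR20}
drops to $(1-\log2)/2=0.153\ldots$. The case $f=d_k$ is Sun's theorem. Here are
some further cases.

\begin{corollary}\label{cor:ex}
In cases {\rm(i)} and {\rm(ii)} write $h=(\log X)^{e_1}\exp(\xi\sqrt{e_2\ell})$.
Then $S_h(f;x)=(\Phi(\xi)+o(1))M$ for almost all $x$.
\begin{enumerate}[(i)]
\item $f(n)$ is the number of ideals of norm $n$ in a fixed number field
$\mathbb K\ne\mathbb Q$, and $e_j$ is the average of
$\operatorname{fix}(g)\log^j\operatorname{fix}(g)$ over the Galois group of the
normal closure. Here $\operatorname{fix}(g)$ is the number of embeddings of
$\mathbb K$ fixed by $g$.
\item $f(n)=\lambda(n)^2$, where $\lambda(n)$ are the normalised Hecke
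eigenvalues of a fixed non-CM holomorphic newform with trivial nebentypus, and
$e_1=1/2$, $e_2=\pi^2/3-5/2$.
\end{enumerate}
If $f(n)=\lambda(n)^2$ for a fixed Hecke--Maass cusp form for
$\mathrm{SL}_2(\mathbb Z)$, then $S_h(f;x)=(1+o(1))M$ for almost all $x$ whenever
$h\ge(\log X)^{\frac12\log3+\eps}$ with $\eps>0$ fixed.
\end{corollary}

For a Galois field of degree $d$ we get $e_1=\log d$, against the exponent $d-1$
in \cite{Man23}. In particular, the critical area for counting points of
$\mathbb Z^2$ in a thin annulus of radius about $\sqrt X$ is $(\log X)^{\log2}$.
In case (ii) the exponent in \cite[Corollary 1.1]{Man23} is $1$. Maass forms are
covered there only under the Ramanujan conjecture. Note that
$\frac12\log3=0.549\ldots$.

The proofs rest on a short interval estimate for $f$ with its large values
removed. Section \ref{sec:outline} describes it, Section \ref{sec:ded} derives
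the results above from it, and Section \ref{sec:proof} proves it.

\section{Ingredients and outline of the proof}\label{sec:outline}

The integers $n\le3X$ with $|f(n)|>Ch\cP$ number $O(X/(Ch))$, so for large $C$
most intervals of length $h$ contain none of them. If instead we keep only the
values $|f(n)|\le h\cP/C$, the diagonal terms contribute $O(\cP^2/C)$ to the
variance of $S_h$. One therefore expects a short sum to see exactly the values
below $h\cP$, and these carry about the proportion $\Prob(\bH\le h)$ of the total
weight. This division into small values, a thin band and rare large values is
the one used for $d_k$ in \cite{Sun24}. There, as in \cite{MRT19}, the cutoff is
placed on the number of prime factors.

For general $f$ we write $n=sr$, where $s$ is the $X^\eta$-smooth part of $n$,
and place a smooth cutoff on $|f(s)|$. After discarding a set of small weight,
$f(r)$ is bounded and $s\le X^{1/10}$. This has two consequences.

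First, shifted sums can be bounded by the upper bound sieve for two linear forms,
with an arbitrary weight on $s$. We get a mean-value estimate of the kind used in
\cite{MR20}, but need neither multiplicativity nor a pointwise bound in the
variable $s$. It applies directly to the amplified polynomials in the multi-scale
argument of \cite{MR16}, which then disposes of all frequencies outside a thin
set.

Second, the cutoff leaves the Euler product over the large primes intact. On the
thin set we extract two large primes, as in the proof of Hal\'asz's theorem by
Granville, Harper and Soundararajan \cite{GHS19}. One Fourier integral then gives
the decay away from $t_0$, the main term near $t_0$, and the comparison with
$\bn$. For functions bounded on the primes, related mean-value and weighted limit
theorems are in \cite{Ten17}.

For the necessity in Theorem \ref{thm:main} we must also exclude values of order
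exactly $h\cP$. When such a value leaves the interval $(x,x+h]$, the sum stays
steady only if other terms compensate near one of the two endpoints. The sieve
shows that this is rare.

\section{Deduction of the main results from the truncated estimate}\label{sec:ded}

From now on $f\in\cM$ and $L=\log X$. Implied constants may depend on $A$ and
$\alpha$. The letter $q$ denotes a prime power. The \emph{mass} of a set
$E\subset\N$ is
\[
 \mass(E)=\frac1{X\cP}\sum_{n\in E,\ X/4<n\le4X}|f(n)| .
\]
We have $y(1+\log^2y)\ll1+y^{1+\alpha}$ for $y>0$. So \eqref{eq:H1} and partial
summation give, for $2\le y\le y'$,
\begin{gather}
 \sum_{q\le y}|f(q)|\big(1+\big|\log|f(q)|\big|\big)\log q\ll y,\qquad
 \sum_{y<p\le y'}\frac{1+|f(p)|^{1+\alpha}}p\ll1+\log\frac{\log y'}{\log y},
 \label{eq:b1}\\
 \sum_{\nu\ge1}\frac{|f(p^\nu)|}{p^\nu}\ll p^{-\alpha/2},\qquad
 \sum_{p>y}\frac{1+|f(p)|^{1+\alpha}}{p^{1+\alpha/2}}
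 +\sum_{\substack{q>y\\ q\text{ not prime}}}\frac{(1+|f(q)|)\log q}{q}
 \ll y^{-\alpha/2}.\label{eq:b2}
\end{gather}
In particular $\sum_{p>y}|f(p)|^2p^{-2}\ll y^{-\alpha/2}$. With $s$ running over
the $y$-smooth integers, it follows that
\begin{equation}\label{eq:Z}
 Z(y):=\sum_s\frac{|f(s)|}s\asymp\exp\Big(\sum_{p\le y}\frac{|f(p)|}p\Big),
 \qquad \sum_s\frac{|f(s)|\log s}{s}\ll Z(y)\log y .
\end{equation}
Thus $Z(4X)\asymp Z(X)\asymp\cP L$, and $\cP\gg L^{\alpha-1}$ by \eqref{eq:H2}.

Call a prime \emph{regular} if $B_0^{-1}\le|f(p)|\le B_0$. Any other prime has
$|f(p)|\le B_0^{-\alpha}(1+|f(p)|^{1+\alpha})$. By \eqref{eq:H2} and
\eqref{eq:b1} we can fix $B_0=B_0(A,\alpha)\ge2$ so that
\begin{equation}\label{eq:reg}
 \sum_{y<p\le y',\ p\text{ regular}}\frac{|f(p)|}p
 \ge\frac\alpha2\log\frac{\log y'}{\log y}-O(1)\qquad(2\le y\le y'\le X^\alpha).
\end{equation}

The first lemma uses the classical argument of \cite{HR79}.

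\begin{lemma}[Comparison with the model]\label{lem:transfer}\
\begin{enumerate}[(i)]
\item For $1\le x\le4X$ we have $\sum_{n\le x}|f(n)|\ll x\cP L/\log2x$. The
integers that are not $X$-smooth have mass $O(L^{-\alpha})$.
\item Let $\varpi,\varpi^*\ge0$ satisfy $\varpi(mq)\le\varpi^*(m)$ whenever
$(m,q)=1$. Then the sum of $|f(n)|\varpi(n)$ over $X$-smooth $n\in(X/4,4X]$ is
$\ll X\cP\,\E\varpi^*(\bn)$.
\item For $0<a<b\le\infty$ and $C\ge2$,
\[
 \mass\{n:a\le|f(n)|/\cP\le b\}\ll\Prob(a/C\le\bH\le Cb)+\frac1{\log C}+L^{-\alpha}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Writing $\log n$ as a sum over the prime powers exactly dividing $n$, we have
\begin{equation}\label{eq:log}
 \sum_{n\le x}|f(n)|\varpi(n)\log n
 =\sum_{m\le x}|f(m)|\sum_{q\le x/m,\ (q,m)=1}|f(q)|\varpi(mq)\log q .
\end{equation}
For $\varpi=1$ this is $\ll xZ(4X)$ by \eqref{eq:b1}. Since $\log(2x/n)\le2x/n$,
the first claim follows. An integer $n\le4X$ that is not $X$-smooth is $p$, $2p$
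or $3p$ with $p>X$. These integers contribute $O(X/L)$ to $\sum|f(n)|$, which
proves (i).

For (ii), restrict \eqref{eq:log} to $X$-smooth $n$ and apply \eqref{eq:b1}. For
(iii), let $\varpi$ be the indicator of the set. If $C^{-1}\le|f(q)|\le C$, then
$m$ must satisfy $a/C\le|f(m)|/\cP\le Cb$. By \eqref{eq:b1}, the remaining $q$
contribute $O(x/(m\log C))$ to the inner sum.
\end{proof}

\begin{lemma}[The law of $\bH$]\label{lem:law}
We have $\E|\log(\bH/D)|\ll\sigma$, $0\le\log D\ll\ell$ and $\sigma^2\ll\ell$.
Suppose that $\sigma\to\infty$ and that one of the two additional hypotheses of
Corollary \ref{cor:gauss} holds. Then $\sigma^{-1}\log(\bH/D)$ converges in
distribution to the standard normal law.
\end{lemma}

\begin{proof}
The bounds for $D$ and $\sigma$ follow from \eqref{eq:b1}. By \eqref{eq:b2},
\[
 \Prob(p^\nu\Vert\bn)=|f(p^\nu)|p^{-\nu}\big(1+O(p^{-\alpha/2})\big).
\]
Hence the prime powers with $\nu\ge2$ contribute $O(1)$ in $L^1$ to
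$\log|f(\bn)|$. The independent variables $Y_p=\one_{p\Vert\bn}\log|f(p)|$ satisfy
\[
 \sum_{p\le X}\E Y_p=\log(D\cP)+O(1),\qquad
 \sum_{p\le X}\operatorname{Var}Y_p=\sigma^2+O(1),
\]
again by \eqref{eq:b2}. This gives the first claim.

If the non-zero $|f(p)|$ lie in a fixed compact subset of $(0,\infty)$, the $Y_p$
are bounded and Lindeberg's theorem applies. Suppose instead that
$\sigma/\log\ell\to\infty$. When $|\log y|>(4/\alpha)\log\ell$ we have
$y\log^2y\ll\ell^{-2}(1+y^{1+\alpha})$. So the primes with
$|\log|f(p)||>(4/\alpha)\log\ell$ contribute $O(1/\ell)$ to the variance. The
other $Y_p$ are uniformly $o(\sigma)$, and Lindeberg's theorem applies again.
\end{proof}

The next two propositions are proved in Section \ref{sec:proof}.

\begin{proposition}[Truncated estimate]\label{prop:main}
For every $\eps>0$ there is $K\ge1$ such that the following holds for all large
$X$ and all $f\in\cM$. There is a real $t_0$, equal to $0$ if $f$ is real, such
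that for every $h\in[K,X]$ one can find $c\in\mathbb C$ and $\theta:\N\to[0,1]$,
with
\[
 \theta(n)=1\quad\text{if }|f(n)|\le h\cP/K,\qquad
 \theta(n)=0\quad\text{if }|f(n)|>h\cP,
\]
for which:
\begin{enumerate}[(a)]
\item $\displaystyle\int_X^{2X}\Big|S_h(f\theta;x)-\frac ch\int_x^{x+h}u^{it_0}du\Big|\,dx\le\eps X\cP$;
\item $\displaystyle\Big|\sum_{x<n\le x'}f(n)\theta(n)n^{-it_0}-c(x'-x)\Big|\le\eps X\cP$
whenever $X/2\le x<x'\le3X$;
\item if $f\ge0$, then $c$ is real and
$M\,\Prob(\bH\le h/K)-\eps\cP\le c\le M\,\Prob(\bH\le h)+\eps\cP$.
\end{enumerate}
\end{proposition}

\begin{proposition}[Pairs at a given distance]\label{prop:pairs}
For every $\eps>0$ there is $C_\eps\ge1$ such that, for all large $X$ and all
$f\in\cM$, there is a set $\cG\subset(X/4,4X]$ with $\mass(\N\setminus\cG)\le\eps$
and
\[
 \sum_{\substack{n,n'\in\cG\\ 0<|n'-n|\le k\ \text{or}\ |n'-n-h|\le k}}|f(n)f(n')|
 \le C_\eps\Big(k+\frac h{\log h}\Big)X\cP^2
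 \qquad(2\le h\le X,\ 0<k\le h/2).
\]
\end{proposition}

\begin{lemma}[Long averages]\label{lem:long}
Let $f\ge0$. Then $M\asymp\cP$, and subintervals of $(X,3X]$ of length at most
$X/L$ have mass $o(1)$, uniformly.
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:main} with $h=X$. By Lemmas \ref{lem:transfer}(iii)
and \ref{lem:law}, $\theta=1$ outside a set of mass $o(1)$. So (b) holds without
$\theta$, with $2\eps$ in place of $\eps$, and $c\ll\cP$ by Lemma
\ref{lem:transfer}(i). This proves the claim about intervals. It also shows that
$M$ changes by $o(\cP)$ when $X$ is halved. By Lemma \ref{lem:transfer}(i) we have
$M\ll\cP$, and the integers $n\le2^{-i}X$ contribute $O(2^{-i}X\cP)$ to
$\sum f(n)$ for each fixed $i$. It therefore suffices to prove that
$\sum_{n\le X}f(n)\gg X\cP$.

We use the following case of the main theorem of Matom\"aki and Shao \cite{MS20}.
If a set of primes in $(x^{1/v},x]$ has reciprocal sum at least $2$, and $x$ is
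large in terms of $v$, then $\gg_vx/\log x$ integers up to $x$ are composed of
these primes. By \eqref{eq:reg} this applies, for $X^{1/2}\le x\le X$, to the
regular primes in $(X^{1/v},X^\alpha]$, where $v$ is a large constant. All but
$O(xX^{-1/v})$ of the resulting integers $r$ are squarefree, and those have
$f(r)\gg1$. Multiply them by the $X^{1/v}$-smooth integers $s\le X^{1/2}$. For
large $v$, \eqref{eq:Z} and \eqref{eq:b1} give
\[
 \sum_{n\le X}f(n)\gg\frac XL\sum_s\frac{f(s)}s\gg\frac XLZ(X^{1/v})\gg X\cP.\qedhere
\]
\end{proof}

We shall repeatedly use the bound
\begin{equation}\label{eq:L1}
 \int_X^{2X}|S_h(F;x)|\,dx\le\sum_{X<n\le3X}|F(n)|,
\end{equation}
valid for any arithmetic function $F$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (i), and apply Proposition \ref{prop:main} with a fixed $\eps$. By Lemma
\ref{lem:transfer}(iii), with $C$ growing slowly, $\theta=1$ outside a set of mass
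$o(1)$. Now (a), (b) and \eqref{eq:L1} bound the left side of (ii) by
$(2\eps+o(1))\cP$. Letting $\eps\to0$ slowly gives (ii), with $t_0=0$ for real
$f$. If $f\ge0$, then (iii) follows from Markov's inequality and Lemma
\ref{lem:long}.

For the converse implications we may assume $h\le X/L$, because (i) holds for
larger $h$ by Lemma \ref{lem:law}. Suppose $f\ge0$ satisfies (iii). Since
$S_h\ge0$, the negative part of $S_h-M$ has integral $o(X\cP)$ over $[X,2X]$. By
Lemma \ref{lem:long}, $S_h-M$ itself has integral $o(X\cP)$. Hence (ii) holds with
$t_0=0$.

Finally assume (ii). We claim that for each fixed $\delta\in(0,1)$
\begin{equation}\label{eq:UI}
 \mass\{n\in(X,2X]:|f(n)|>\delta h\cP\}=o(1).
\end{equation}
Fix $\eps>0$ and $\vartheta\in(0,1/2)$, put $k=\vartheta h$, and take $\cG$ from
Proposition \ref{prop:pairs}. When $x$ increases by $k$, the main term in (ii)
changes by $O(k\cP/h)$. Comparing $S_h(f;x+k)$ with $S_h(f;x)$, we get
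\begin{equation}\label{eq:ends}
 \Big|\sum_{x<n\le x+k}f(n)-\sum_{x+h<n\le x+h+k}f(n)\Big|\le O(k\cP)+e(x),
 \qquad\int_X^{2X-k}e(x)\,dx=o(hX\cP),
\end{equation}
with $e\ge0$. Let $\mathcal B$ be the set of $n\in\cG\cap(X+k,2X-k]$ with
$|f(n)|>\delta h\cP$, and let $E$ be the set of $x$ for which $(x,x+k]$ meets
$\mathcal B$. Then $|E|\le k|\mathcal B|\ll\vartheta X/\delta$.

For $x\in E$ let $n(x)$ be the least element of $\mathcal B\cap(x,x+k]$. Let
$\Sigma(x)$ be the sum of $|f(n')|$ over all the other integers in the two ranges
of \eqref{eq:ends}. Then
\[
 \sum_{n\in\mathcal B\cap(x,x+k]}|f(n)|\le|f(n(x))|+\Sigma(x)
 \le O(k\cP)+e(x)+2\Sigma(x).
\]
Integrate this over $E$. The left side gives $kX\cP\,\mass(\mathcal B)$. In
$\int_E\Sigma$, the $n'\notin\cG$ contribute at most $2k\eps X\cP$. For
$n'\in\cG$ we insert the factor $|f(n(x))|/(\delta h\cP)\ge1$ and apply
Proposition \ref{prop:pairs}. These $n'$ contribute at most
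$kC_\eps(\vartheta+o(1))X\cP/\delta$. Hence
\[
 \mass(\mathcal B)\ll\eps+C_\eps\vartheta/\delta+o(1).
\]
The two end intervals of length $k$ have mass $o(1)$, by Lemma \ref{lem:long} for
$|f|$. Letting $\vartheta\to0$ and then $\eps\to0$ proves \eqref{eq:UI}.

Now apply Proposition \ref{prop:main} to $|f|$ with the length $\delta h$, and let
$M'$ be the mean of $|f|$ on $(X,2X]$. By (b) and \eqref{eq:UI}, used with
$\delta/K$, we have $c\ge M'-(\eps+o(1))\cP$. By (c) we have
$c\le M'\,\Prob(\bH\le\delta h)+\eps\cP$. Since $M'\gg\cP$ and $\eps$ is
arbitrary, $\Prob(\bH\le\delta h)\to1$. This is (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:profile}]
Fix $\eps\in(0,1)$ and apply Proposition \ref{prop:main} with $\eps^2$. By (a),
$|S_h(f\theta;x)-c|\le\eps\cP$ outside a set of measure $\eps X$. By (c) and the
hypothesis, $c=M\,\Prob(\bH\le h)+O(\eps\cP)$.

The function $f-f\theta$ is supported where $f(n)>h\cP/K$. The band
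$h\cP/K<f(n)\le h\cP/\eps$ has mass $o(1)$ by Lemma \ref{lem:transfer}(iii). By
\eqref{eq:L1}, it contributes $o(\cP)$ to $S_h$ for almost all $x$. There are
$O(\eps X/h)$ integers $n\le3X$ with $f(n)>h\cP/\eps$, and they affect a set of
$x$ of measure $O(\eps X)$. As $\eps$ is arbitrary and $M\asymp\cP$, the theorem
follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gauss}]
By Lemma \ref{lem:law}, \eqref{eq:cond} implies that $\bH/h\to0$ in probability.
For the converse, pass to a subsequence on which $\sigma$ is bounded or tends to
infinity. In the first case $\log(\bH/D)$ is bounded in probability, and in the
second $\sigma^{-1}\log(\bH/D)$ is asymptotically normal. Either way, $\bH/h\to0$
forces \eqref{eq:cond}. In the second case the distribution functions converge
uniformly to $\Phi$. So the hypothesis of Theorem \ref{thm:profile} holds for
every $h$, and that theorem gives the profile.
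\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ex}]
In cases (i) and (ii) the function $f$ is divisor-bounded. By Corollary
\ref{cor:gauss} it suffices to show that
\begin{equation}\label{eq:ej}
 \sum_{p\le y}\frac{f(p)\log^jf(p)}{p}=e_j\log\log y+O(1)\qquad(j=0,1,2),
\end{equation}
where $e_0=1$. In case (i) this is Chebotarev's theorem.

In case (ii) write $\lambda(p)=2\cos\theta_p$. Thorner \cite[Theorem 1.1]{Tho21}
proved that the angles $\theta_p$, $p\le y$, have discrepancy
$O(\log\log y/\sqrt{\log y})$ with respect to the Sato--Tate measure. Partial
summation gives \eqref{eq:ej} with $e_j=m^{(j)}(1)$, where
\[
 m(s)=\frac2\pi\int_0^\pi|2\cos\theta|^{2s}\sin^2\theta\,d\theta
 =\frac{\Gamma(2s+1)}{\Gamma(s+1)\Gamma(s+2)}.
\]
One computes $m(1)=1$, $m'(1)=1/2$ and $m''(1)=\pi^2/3-5/2$.

For a Maass form we have the Kim--Sarnak bound
$|\lambda(p^\nu)|\le(\nu+1)p^{7\nu/64}$, and the first four symmetric powers are
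cuspidal automorphic \cite{Kim03,KS02}. Rankin--Selberg theory then gives the
standard estimates
\[
 \sum_{p\le y}f(p)^2\log p\ll y,\qquad
 \sum_{p\le y}\frac{f(p)^{j+1}}p=C_j\log\log y+O(1)\quad(0\le j\le3),
\]
with $(C_0,\dots,C_3)=(1,2,5,14)$. So $f\in\cM$ with $\alpha=1/4$. Note that
$C_j=(1+3^j)/2$. Let $P$ be the cubic polynomial that agrees with $\log y$ to
first order at $y=1$ and $y=3$. The fourth derivative of $\log y$ is negative, so
$\log y\le P(y)$ for all $y>0$. Hence
\[
 \log D\le\sum_{p\le X}\frac{f(p)P(f(p))}p+O(1)
 =\frac{P(1)+P(3)}2\,\ell+O(1)=\frac{\log3}2\,\ell+O(1).
\]
Since $\sigma\ll\sqrt\ell$, condition \eqref{eq:cond} holds.
\end{proof}

\section{Proof of the truncated estimate}\label{sec:proof}

Fix smooth functions $W,\psi:[0,\infty)\to[0,1]$ such that $W=1$ on $[1,3]$,
$W=0$ outside $[1/2,4]$, $\psi=1$ on $[0,1]$ and $\psi=0$ on $[2,\infty)$.

\subsection{Sieve and mean-value estimates}

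Let $z=X^\eta$ with $0<\eta\le1/10$ fixed. Write $n=s_nr_n$, where $s_n$ is the
largest $z$-smooth divisor of $n$. A \emph{weight} is a function $w\ge0$ supported
on the $z$-smooth integers up to $X^{1/5}$. Put
\[
 \|w\|=\frac1{\log z}\sum_s\frac{w(s)}{\varphi(s)} .
\]

\begin{lemma}\label{lem:sieve}
Let $N\ge X^{9/10}$ and let $w$ be a weight.
\begin{enumerate}[(i)]
\item For $x\ge0$ we have $\sum_{x<n\le x+N}w(s_n)\ll N\|w\|$.
\item Let $s,s'\le X^{1/5}$, $d=(s,s')$ and $j\ne0$. The number of $n\le N$ with
$n+j\ge1$, $s_n=s$ and $s_{n+j}=s'$ is zero unless $d\mid j$. In that case it is
\[
 \ll\frac{N}{\log^2z}\cdot\frac{d}{\varphi(s)\varphi(s')}\cdot
 \frac{j_1}{\varphi(j_1)},\qquad j_1=|j|/d .
\]
\item If $|a(n)|\le w(s_n)$ for $N<n\le2N$, and $T\ge1$, then
\[
 \int_{-T}^T\Big|\sum_{N<n\le2N}\frac{a(n)}{n^{1+it}}\Big|^2dt
 \ll\frac T{N^2}\sum_{N<n\le2N}|a(n)|^2+\|w\|^2 .
\]
\end{enumerate}
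\end{lemma}

\begin{proof}
Part (i) is the upper bound sieve for $r_n$, applied for each value of $s_n$.

For (ii) put $s=ds_1$ and $s'=ds_2$. The solutions of $s_2r'-s_1r=j/d$ are
$r=r_0+s_2u$, $r'=r_0'+s_1u$, where $u$ runs over an interval of length at most
$N/(ds_1s_2)$, a quantity that is at least $X^{1/2}$. Each $p\le z$ excludes at
least one class of $u$, and two classes if $p\nmid s_1s_2j_1$. The upper bound
sieve leaves
\[
 \ll\frac N{ds_1s_2\log^2z}\cdot\frac{s_1s_2j_1}{\varphi(s_1)\varphi(s_2)\varphi(j_1)}
\]
values of $u$. Now use $\varphi(s)\le d\varphi(s_1)$ and
$\varphi(s')\le d\varphi(s_2)$.

For (iii), majorise the indicator of $[-T,T]$ by a Fej\'er kernel. The integral is
\[
 \ll TN^{-2}\sum_{|n-n'|\le2N/T}|a(n)a(n')|.
\]
For $n\ne n'$ apply (ii) and $\sum_{j_1\le y}j_1/\varphi(j_1)\ll y$.
\end{proof}

For $B\ge B_0$, let $\cG$ be the set of $X$-smooth $n\in(X/4,4X]$ such that
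$s_n\le X^{1/10}$, $r_n$ is squarefree, and $B^{-1}\le|f(p)|\le B$ for all
$p\mid r_n$. Thus
\begin{equation}\label{eq:rough}
 B^{-2/\eta}\le|f(r_n)|\le B^{2/\eta}\qquad(n\in\cG).
\end{equation}

\begin{lemma}\label{lem:good}
The integers divisible by $p^2$ for some $p>y$ have mass $O(y^{-\alpha/2})+o(1)$.
Also $\mass(\N\setminus\cG)\ll\eta+\eta^{-1}B^{-\alpha}+o(1)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:transfer}(i), the integers exactly divisible by $q$ have mass
$\ll|f(q)|/q$ if $q\le\sqrt X$, and $\ll L|f(q)|/q$ otherwise. With \eqref{eq:b2}
this gives the first claim. It also gives
$\sum_{X/4<n\le4X}|f(n)|\log s_n\ll X\cP\log z$, so the $n$ with $s_n>X^{1/10}$
have mass $O(\eta)$. By \eqref{eq:H1}, the primes $p>z$ with
$|f(p)|\notin[B^{-1},B]$ satisfy
\[
 \sum_m|f(m)|\sum_{p\le4X/m}|f(p)|\ll\frac{XZ(4X)}{B^\alpha\log z}
 \ll\frac{X\cP}{\eta B^\alpha}.
\]
The integers that are not $X$-smooth were treated in Lemma \ref{lem:transfer}(i).
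\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pairs}]
Choose $\eta$ and $B$ so that $\mass(\N\setminus\cG)\le\eps$. Use \eqref{eq:rough}
and Lemma \ref{lem:sieve}(ii). Recall that $\sum_{j\le y}j/\varphi(j)$ equals a
constant times $y$, up to an error $O(\log(y+2))$. So the sum of
$dj_1/\varphi(j_1)$ over the relevant $j$ is $\ll k+h/\log h$ if $d\le\sqrt h$,
and it is $\ll h$ for every $d$. In both cases it is
$\ll k+h(1+\log d)/\log h$. The sum in the proposition is therefore
\[
 \ll_\eps\frac X{L^2}\Big(k+\frac h{\log h}\Big)
 \sum_{s,s'}\frac{|f(s)f(s')|}{\varphi(s)\varphi(s')}\big(1+\log(s,s')\big),
\]
where $s$ and $s'$ are $z$-smooth. We have
$\log(s,s')\le\sum_{p^\nu\Vert s,\ p\mid s'}\log p^\nu$. By \eqref{eq:b2}, the
last sum over $s,s'$ is
\[
 \ll Z(z)^2\Big(1+\sum_{p^\nu}\frac{|f(p^\nu)|\log p^\nu}{p^{\nu+\alpha/2}}\Big)
 \ll\cP^2L^2.\qedhere
\]
\end{proof}

\subsection{Prime polynomials and Parseval's formula}

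The next lemma is a Hal\'asz--Montgomery inequality with a sieve majorant; compare
\cite[Lemma 11]{MR16} and \cite{MR20}. Given $\kappa>0$, call a measurable subset
of $\R$ \emph{thin} if it has diameter at most $2X$ and can be covered by
$X^{3\kappa}$ unit intervals. A translate of a thin set is thin.

\begin{lemma}\label{lem:thin}
For every $\gamma\in(0,1)$ there is $\kappa>0$ such that, for large $X$, every
thin set $\mathcal V$ and all $|a_p|\le1$,
\[
 \int_{\mathcal V}\Big|\sum_{X^\gamma<p\le X}\frac{a_p}{p^{1+it}}\Big|^2dt\ll_\gamma\frac1L .
\]
\end{lemma}

\begin{proof}
Cover $\mathcal V$ by $O(X^{3\kappa})$ intervals $[t_i-1,t_i+1]$ that meet it,
with distinct integers $t_i$. For a finite sequence $c_n$, Plancherel's theorem
gives
\[
 \int_{-1}^1\Big|\sum_nc_nn^{-i\tau}\Big|^2d\tau
 \ll\int_0^\infty\Big|\sum_{y<n\le2y}c_n\Big|^2\frac{dy}y.
\]
So it suffices to show that
$\sum_i|\sum_{y<p\le2y}a_pp^{-1-it_i}|^2\ll_\gamma L^{-2}$ for
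$X^\gamma/2\le y\le X$. By duality, this follows from
\begin{equation}\label{eq:dual}
 \sum_{y<p\le2y}\Big|\sum_ib_ip^{it_i}\Big|^2\ll_\gamma\frac yL\sum_i|b_i|^2 .
\end{equation}

Let $\lambda_d$ be the Selberg sieve coefficients supported on $d\le X^\kappa$.
They satisfy $\lambda_1=1$, $|\lambda_d|\le1$ and
$0\le\sum\lambda_{d_1}\lambda_{d_2}/[d_1,d_2]\le1/(\kappa L)$. The function
$\nu(n)=W(n/y)(\sum_{d\mid n}\lambda_d)^2$ majorises the primes in $(y,2y]$.

Let $d\le X^{2\kappa}\le y^{1/10}$. For $|t|\le y^{1/2}$ we have
\[
 \sum_mW(dm/y)(dm)^{it}=\frac1d\int W(u/y)u^{it}du+O(y^{1/2}).
\]
For $y^{1/2}<|t|\le3X$ we use the Weyl--van der Corput bound
$\sum_{N<m\le N'}m^{it}\ll_\gamma N^{1-\delta}$. It holds for $N'\le2N$ and
$N^{1/3}\le|t|\le N^{2/\gamma}$, with some $\delta=\delta(\gamma)\in(0,1/2)$; see
\cite[Chapter 8]{IK04}. It shows that the sum over $m$ is
$\ll_\gamma y^{1-\delta}$. For small $\kappa$ we conclude that
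\[
 \sum_n\nu(n)n^{it}\ll_\gamma\frac y{L(1+t^2)}+yX^{-4\kappa}\qquad(|t|\le3X).
\]
Expanding the square and using $2|b_ib_{i'}|\le|b_i|^2+|b_{i'}|^2$ gives
\eqref{eq:dual}.
\end{proof}

For $0<\beta<\alpha$ put
\[
 \mathbb D(t)=\sum_{X^\beta<p\le X^\alpha,\ p\text{ regular}}
 \frac{|f(p)|-\Re(f(p)p^{-it})}{p}.
\]

\begin{lemma}\label{lem:repel}
Let $\Lambda\ge1$, let $\beta$ be small in terms of $\Lambda$, and let $X$ be
large. If $|t|,|t'|\le3X$ and $\mathbb D(t),\mathbb D(t')\le\Lambda$, then
$|t-t'|\le1/(\beta L)$.
\end{lemma}

\begin{proof}
Put $\tau=t-t'$. The numerator in $\mathbb D(t)$ equals
$\frac12|f(p)|\,\big|f(p)/|f(p)|-p^{it}\big|^2$. The triangle inequality gives,
with the sum over the same primes,
\begin{equation}\label{eq:cos}
 \sum_p\frac{|f(p)|(1-\cos(\tau\log p))}p\le4\Lambda .
\end{equation}
Suppose that $|\tau|>1/(\beta L)$, and let $N=\lceil8B_0/\alpha\rceil$. The prime
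number theorem with the Vinogradov--Korobov zero-free region gives, for
$1\le|k|<N$,
\[
 \sum_{X^\beta<p\le X^\alpha}p^{-1+ik\tau}
 =\int_{X^\beta}^{X^\alpha}\frac{u^{-1+ik\tau}}{\log u}\,du+o(1)\ll1 .
\]
The kernel $N^{-1}|\sum_{0\le k<N}p^{ik\tau}|^2$ is at least $N/2$ when
$\tau\log p$ is within $1/N$ of $2\pi\mathbb Z$. Hence such primes have reciprocal
sum at most $(2/N)\log(\alpha/\beta)+O(1)$. By \eqref{eq:reg}, the other regular
primes have $\sum|f(p)|/p\ge(\alpha/4)\log(\alpha/\beta)-O(1)$. For them
$1-\cos(\tau\log p)\gg1$. This contradicts \eqref{eq:cos} when $\beta$ is small.
\end{proof}

We also need the Parseval bound of \cite[Lemma 14]{MR16} in a form for measures.

\begin{lemma}\label{lem:parseval}
Let $\mu$ be a finite complex measure on $[X/2,4X]$, and let
$\hat\mu(t)=\int u^{-1-it}d\mu(u)$. For $0<h\le X$,
\[
 \frac1X\int_X^{2X}\Big|\frac{\mu((x,x+h])}h\Big|^2dx
 \ll\int_\R|\hat\mu(t)|^2\min\Big(1,\frac{X^2}{h^2t^2}\Big)dt .
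\]
\end{lemma}

\begin{proof}
Average the identity $\mu((x,x+h])=\mu((x,x+v])-\mu((x+h,x+v])$ over
$v\in[2h,3h]$. After a change of variables, the left side of the lemma is
\[
 \ll\frac{X^2}{h^2}\sup_{0<\delta\le3h/X}\int_0^\infty|\mu((x,x+\delta x])|^2\frac{dx}{x^3}.
\]
By Plancherel's theorem the last integral equals
$\frac1{2\pi}\int|\hat\mu(t)|^2\big|\int_1^{1+\delta}v^{it}dv\big|^2dt$. The inner
integral is $\ll\min(\delta,1/|t|)$.
\end{proof}

\subsection{The approximating function}

We now begin the proof of Proposition \ref{prop:main}. Let $0<\eps<1$. It is
enough to obtain (a)--(c) with $O(\eps)$ in place of $\eps$. We choose constants
in the following order, and take $X$ large in terms of all of them.

\begin{itemize}
\item By \eqref{eq:reg}, choose $\gamma\in(0,\alpha)$ so that the set $\mathcal Q$
of regular primes in $(X^\gamma,X^\alpha]$ has
$\cL:=\sum_{p\in\mathcal Q}|f(p)|/p\ge\eps^{-2}$. Take $\kappa$ from Lemma
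\ref{lem:thin}.
\item Let $\eps_1<\eps/10$ be small in terms of $\eps$ and $\gamma$. Take
$\beta<\gamma$ from Lemma \ref{lem:repel} with $\Lambda=\log(1/\eps_1)$.
\item Put $\eta=\eps_1\beta$, and choose $B\ge B_0$ with $\eta B^\alpha\ge1/\eps$.
Then $\mass(\N\setminus\cG)\ll\eps$. Let $C_1\ge B^{2/\eta}$ be large in terms of
$\eta$ and $\eps$.
\item Let $j_0$ be a large integer, and finally let $K$ be large.
\end{itemize}
The notation $\ll_*$ allows dependence on all these constants except $j_0$ and
$K$.

Put $Y=C_1h\cP/K$. Define $\theta(n)=\psi(|f(s_n)|/Y)$ for $n\in\cG$, and
$\theta(n)=\one_{|f(n)|\le h\cP}$ otherwise. If $K\ge2C_1^2$, then
\eqref{eq:rough} shows that $\theta$ equals $1$ and $0$ where required.

Let
\[
 P_j=\exp(2^{j^2}),\qquad Q_j=\exp(2^{j^2+j})\qquad(j_0\le j\le J),
\]
where $J$ is maximal with $\log Q_J\le L^{1/2}$. Then $\log P_J\ge L^{1/3}$. The
$j$th \emph{block} is the set of regular primes in $(P_j,Q_j]$. Let $\mathcal S$
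be the set of integers with a prime factor in every block.

Define a multiplicative function $\tilde f$ as follows. Let
$\tilde f(p^\nu)=f(p^\nu)$ if $p\le P_{j_0}$. Let $\tilde f(p^\nu)=0$ if $p>X$, or
if $p>z$ and $|f(p)|\notin[B^{-1},B]$. For all other primes let
$\tilde f(p^\nu)=f(p)^\nu/\nu!$. If $\mathcal R$ is a set of primes of the last
kind, and $\Omega_{\mathcal R}$ counts prime factors in $\mathcal R$ with
multiplicity, then
\begin{equation}\label{eq:exact}
 \tilde f(n)\Omega_{\mathcal R}(n)=\sum_{pm=n,\ p\in\mathcal R}f(p)\tilde f(m).
\end{equation}
Let $f^+$ be multiplicative, with $f^+(p^\nu)=|f(p^\nu)|$ for $p\le P_{j_0}$ and
$f^+(p^\nu)=|f(p)|^\nu$ otherwise. Thus $|\tilde f|\le f^+$. By \eqref{eq:b1} and
\eqref{eq:b2}, sums over $z$-smooth $s$ satisfy
\begin{equation}\label{eq:tilde}
\begin{gathered}
 \sum_s\frac{|\tilde f(s)|}{\varphi(s)}\ll Z(z),\qquad
 \sum_s\frac{|\tilde f(s)|\log s}{s}\ll Z(z)\log z,\\
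 \sum_{p>P_{j_0}}\ \sum_{s:\,p^2\mid s}\frac{|\tilde f(s)|+|f(s)|}{\varphi(s)}
 \ll Z(z)P_{j_0}^{-\alpha/2}.
\end{gathered}
\end{equation}

Our approximation to $f\theta$ is $g(n)=g_0(s_n)g_1(r_n)$, where
\[
 g_0(s)=\tilde f(s)\one_{\mathcal S}(s)\,
 \psi\Big(\frac{f^+(s)}Y\Big)\psi\Big(\frac s{X^{1/10}}\Big),\qquad
 g_1(r)=\tilde f(r)\,\frac{\Omega_{\mathcal Q}(r)(\Omega_{\mathcal Q}(r)-1)}{\cL^2}.
\]
We have $g_1(r_n)\ll_*1$ for $n\le X^2$. Also $|g_0|\le2Y$, and $|g_0|$ is a
weight with $\|\,|g_0|\,\|\ll_*\cP$.

\begin{lemma}\label{lem:approx}
We have $\sum_{X/4<n\le4X}|f(n)\theta(n)-g(n)|\ll\eps X\cP$.
\end{lemma}

\begin{proof}
Consider first the $n$ divisible by $p^2$ for some $p>P_{j_0}$. Lemma
\ref{lem:good} bounds the sum of $|f(n)|$ over them. The sum of $|g(n)|$ is
$\ll_*X\cP(P_{j_0}^{-\alpha/2}+L/z)$. Here we use Lemma \ref{lem:sieve}(i) and
\eqref{eq:tilde} when $p\le z$, and count multiples of $p^2$ when $p>z$. Both
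sums are acceptable for large $j_0$.

Let $\omega(n)$ be the number of distinct primes of $\mathcal Q$ dividing $n$. For
the remaining $n$ we have $g(n)=f(n)\theta'(n)\omega(n)(\omega(n)-1)/\cL^2$. Here
$0\le\theta'\le1$, $\theta'$ is supported on $X$-smooth integers, and
$\theta'=\theta$ on $\cG\cap\mathcal S$. By \eqref{eq:reg}, $\bn$ has no prime
factor in the $j$th block with probability $O(2^{-\alpha j/2})$. So Lemma
\ref{lem:transfer} gives $\mass(\N\setminus\mathcal S)\ll\eps$ for large $j_0$.

It remains to bound the sum of $|f(n)|\varpi(n)$ over $X$-smooth $n$, where
$\varpi=|\omega(\omega-1)/\cL^2-1|$. Apply Lemma \ref{lem:transfer}(ii) with
$\varpi^*=\varpi+2\omega/\cL^2$. The variable $\omega(\bn)$ is a sum of
independent indicators with mean $\cL+o(1)$. By the Cauchy--Schwarz inequality,
$\E\varpi^*(\bn)\ll\cL^{-1/2}\le\eps$.
\end{proof}

\subsection{Long sums}

Let $G(t)=\sum_ng(n)n^{-1-it}$. By \eqref{eq:exact}, applied twice, $G=G_0G_1$
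with
\[
 G_0(t)=\sum_{s\ z\text{-smooth}}\frac{g_0(s)}{s^{1+it}},\qquad
 G_1(t)=\Big(\frac1\cL\sum_{p\in\mathcal Q}\frac{f(p)}{p^{1+it}}\Big)^2
 \exp\Big(\sum_{z<p\le X}\frac{\tilde f(p)}{p^{1+it}}\Big).
\]
We have $G_0\ll Z(z)$, and the exponential is $\ll e^{-\mathbb D(t)}\cP L/Z(z)$.
So $G\ll\cP L$ everywhere. For every thin set $\mathcal V$, Lemma \ref{lem:thin}
gives
\begin{equation}\label{eq:Gthin}
 \int_{\mathcal V}|G|\ll Z(z)\int_{\mathcal V}|G_1|
 \ll_\gamma\cP\sup_{t\in\mathcal V}e^{-\mathbb D(t)} .
\end{equation}

If $f$ is not real and $\mathbb D(t)\le\Lambda$ for some $|t|\le2X$, let $t_0$ be
such a point. Otherwise let $t_0=0$. Put
\[
 I=\Big[t_0-\frac1{\beta L},\,t_0+\frac1{\beta L}\Big],\qquad
 c=\frac1{2\pi}\int_IG(u)X^{i(u-t_0)}du .
\]
Then $c\ll_\gamma\cP$. By Lemma \ref{lem:repel}, $\mathbb D(u)>\Lambda$ for all
$u\notin I$ with $|u|\le2X$ or $|u-t_0|\le X$. For real $f$ this uses
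$\mathbb D(u)=\mathbb D(-u)$.

\begin{lemma}\label{lem:pointwise}
Let $V\ll1$ be continuous and supported in $[1/4,4]$. Suppose that
$\widetilde V(\tau)=\int V(v)v^{i\tau-1}dv\ll\min(1,L/\tau^2)$. If $|t|\le X$ or
$t=t_0$, then
\[
 \sum_n\frac{g(n)}{n^{1+it}}V\Big(\frac nX\Big)
 =cX^{i(t_0-t)}\widetilde V(t_0-t)+O_\gamma(\eps_1\cP).
\]
\end{lemma}

\begin{proof}
By Mellin inversion the sum equals
$\frac1{2\pi}\int G(u)X^{i(u-t)}\widetilde V(u-t)\,du$. On $I$ we have
$\widetilde V(u-t)=\widetilde V(t_0-t)+O(1/(\beta L))$, which gives the main term
with an error $o(\cP)$. The $u\notin I$ with $|u-t|\le L^3$ contribute
$O_\gamma(e^{-\Lambda}\cP)=O_\gamma(\eps_1\cP)$ by \eqref{eq:Gthin}. The remaining
$u$ contribute $O(\cP/L)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}(b)]
Put $V_0(v)=v\one_{x/X<v\le x'/X}$ and $V(v)=L\int_0^{1/L}V_0(ve^y)\,dy$. Lemma
\ref{lem:pointwise} applies to $V$, and $\widetilde V(0)=(x'-x)/X$. The difference
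$V-V_0$ is bounded, and it is $O(1/L)$ outside two intervals of length $O(1/L)$.
Take $t=t_0$. By Lemma \ref{lem:sieve}(i), replacing $V$ by $V_0$ costs
$O_*(\cP/L)$. Thus
\[
 \sum_{x<n\le x'}g(n)n^{-it_0}=c(x'-x)+O(\eps X\cP),
\]
and Lemma \ref{lem:approx} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}(c)]
Here $t_0=0$, and $c$ is real because $G(-u)=\overline{G(u)}$. Let $\mathbf s$ be
the $z$-smooth part of $\bn$. For $u\in I$, \eqref{eq:tilde} gives
\[
 G_0(u)-G_0(0)\ll Z(z)\frac{\log z}{\beta L}=\eps_1Z(z).
\]
Also $g_0(s)=f(s)\psi(f(s)/Y)$ unless $s>X^{1/10}$, or $s\notin\mathcal S$, or
$p^2\mid s$ for some $p>P_{j_0}$. By \eqref{eq:Z}, \eqref{eq:reg} and
\eqref{eq:tilde},
\[
 G_0(0)=Z(z)\Big(\E\psi\big(f(\mathbf s)/Y\big)+O\big(\eta+2^{-\alpha j_0/2}\big)\Big).
\]
For large $j_0$, \eqref{eq:Gthin} now yields
\[
 c=c_0\,\E\psi\big(f(\mathbf s)/Y\big)+O(\eps\cP),\qquad
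 c_0=\frac{Z(z)}{2\pi}\int_IG_1(u)X^{iu}du .
\]
The number $c_0$ does not depend on $Y$. This formula, Lemma \ref{lem:approx} and
part (b) did not use the size of $Y$, so they remain true with $Y=\infty$ and
$\theta=1$. That case gives $M=c_0+O(\eps\cP)$.

Finally, $\E|\log(f(\bn)/f(\mathbf s))|\ll\log(1/\eta)$ by \eqref{eq:b1} and
\eqref{eq:b2}. So $C_1^{-1}\le f(\bn)/f(\mathbf s)\le C_1$ with probability at
least $1-\eps$. On this event
$\one_{\bH\le h/K}\le\psi(f(\mathbf s)/Y)\le\one_{\bH\le h}$, and (c) follows.
\end{proof}

\subsection{The Ramar\'e decomposition and the short sums}

Put
\[
 F(t)=\sum_n\frac{g(n)}{n^{1+it}}W\Big(\frac nX\Big),\qquad
 T=\frac{X\cP}{Q_{j_0}Y}=\frac{KX}{C_1Q_{j_0}h}.
\]
Since $K\le h\le X$ and $K$ is large, $1\le T\le X$.

Fix $j$, and let $\Omega_j$ count prime factors in the $j$th block with
multiplicity. Let $a_j(m)=\tilde f(s_m)g_1(r_m)/(1+\Omega_j(m))$ if $m$ has a
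prime factor in each of the other blocks, and let $a_j(m)=0$ otherwise. By
\eqref{eq:exact},
\[
 g(n)W(n/X)=\sum_{pm=n}f(p)\,a_j(m)\,\Psi_m(\log p,\log|f(p)|),
\]
where $p$ runs over the $j$th block and
\[
 \Psi_m(x,y)=W(e^xm/X)\,\psi(e^xs_m/X^{1/10})\,\psi(e^yf^+(s_m)/Y).
\]

Let $\mathcal I_j$ be the set of integers in $[\log P_j,\log Q_j)$. For
$v\in\mathcal I_j$, the \emph{cell} $\mathcal C_v$ is the set of regular primes in
$(e^v,e^{v+1}]$. For large $j_0$,
\begin{equation}\label{eq:cell}
 \sum_{p\in\mathcal C_v}\frac{|f(p)|}{p-1}\le1 .
\end{equation}
Fix a smooth compactly supported function $\chi$ that equals $1$ on
$[0,1]\times[-\log B_0,\log B_0]$. The derivatives of $\chi(x-v,y)\Psi_m(x,y)$ of
each order are bounded, uniformly in $m$ and $v$. Let $\rho$ be the probability
measure on $\R^2$ proportional to $(1+|\xi|)^{-3}d\xi$. Fourier inversion gives,
for $p\in\mathcal C_v$,
\[
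 \Psi_m(\log p,\log|f(p)|)=\int b_v(m,\xi)\,p^{i\xi_1}|f(p)|^{i\xi_2}\,d\rho(\xi).
\]
Here $b_v\ll1$, and $b_v(m,\xi)=0$ unless
\begin{equation}\label{eq:support}
 m\asymp Xe^{-v},\qquad s_m\ll X^{1/10},\qquad f^+(s_m)\ll Y .
\end{equation}
Define
\[
 \Pi_v(t,\xi)=\sum_{p\in\mathcal C_v}\frac{f(p)p^{i\xi_1}|f(p)|^{i\xi_2}}{p^{1+it}},
 \qquad R_v(t,\xi)=\sum_m\frac{a_j(m)b_v(m,\xi)}{m^{1+it}},
\]
and let $\Pi_v(t)$ and $R_v(t)$ be their norms in $L^2(\rho)$. By the
Cauchy--Schwarz inequality, for every $j$,
\begin{equation}\label{eq:ramare}
 |F(t)|^2\le\log Q_j\sum_{v\in\mathcal I_j}\Pi_v(t)^2R_v(t)^2 .
\end{equation}
The coefficients $a_j(m)b_v(m,\xi)$ are $\ll_*|\tilde f(s_m)|$, and by
\eqref{eq:support} they are also $\ll_*Y$.

\begin{lemma}[Amplified mean value]\label{lem:amp}
If $v\in\mathcal I_{j_0}$, then $\int_{-T}^TR_v(t)^2dt\ll_*\cP^2$. If $j>j_0$,
$v\in\mathcal I_j$, $u\in\mathcal I_{j-1}$ and $k=\lceil v/u\rceil$, then
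\[
 \int_{-T}^T\Pi_u(t)^{2k}R_v(t)^2dt\ll_*(11B_0k)^k\cP^2 .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:sieve}(i) and (iii), the first integral is
$\ll_*Te^vY\cP/X+\cP^2\ll\cP^2$.

For the second, H\"older's inequality reduces us to the mean square of
$\Pi_u(t,\xi)^kR_v(t,\xi')=\sum_na(n)n^{-1-it}$ for fixed $\xi,\xi'$. This
polynomial is supported on $O(k)$ dyadic ranges $(N,2N]$ with $N\gg X$. Let $w$ be
the Dirichlet convolution of $k$ copies of $|f|\one_{\mathcal C_u}$ with the
restriction of $|\tilde f|$ to $z$-smooth $s\ll X^{1/10}$. Since
$k(u+1)\le4L^{1/2}$, $w$ is a weight, and $a(n)\ll_*w(s_n)$.

Write $\Omega=\Omega_{\mathcal C_u}$. An integer $n$ has at most
$\Omega(n)^k\le k!\,e^{\Omega(n)}$ representations $p_1\cdots p_km$ with all
$p_i\in\mathcal C_u$. Hence
\[
 |a(n)|^2\ll_*YB_0^kk!\,e^{\Omega(s_n)}w(s_n).
\]
Use $\varphi(ab)\ge\varphi(a)\varphi(b)$, \eqref{eq:cell} and \eqref{eq:tilde}.
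They give $\|w\|\ll_*\cP$ and $\|e^\Omega w\|\ll_*e^k\cP$, because inserting
$e^{\Omega(s)}$ changes the first sum in \eqref{eq:tilde} by a bounded factor. By
Lemma \ref{lem:sieve}(i) and (iii), each dyadic range has mean square
\[
 \ll_*\frac{TY}X(eB_0)^kk!\,\cP+\cP^2\ll(eB_0k)^k\cP^2 .
\]
Combining the ranges costs a factor $O(k^2)\ll4^k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}(a)]
We divide the frequencies as in \cite{MR16}. Let $\kappa_j=\kappa(1-1/j)$. Say
that $t$ is \emph{$j$-good} if $\Pi_v(t)\le e^{-\kappa_jv}$ for all
$v\in\mathcal I_j$. Let $\mathcal T_j$ be the set of $t\in[-T,T]$ for which $j$ is
the least such index. Let $\mathcal U$ be the set of $t\in[-T,T]$ that are
$j$-good for no $j$.

\smallskip\noindent\textbf{The sets $\mathcal T_j$.} We claim that
\begin{equation}\label{eq:Tj}
 \int_{\mathcal T_j}|F|^2\ll_*(\log Q_j)^3\exp\Big(-\frac{\kappa\log P_j}{j^2}\Big)\cP^2 .
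\end{equation}
For $j=j_0$ this follows at once from \eqref{eq:ramare} and Lemma \ref{lem:amp}.
For $j>j_0$, each $t\in\mathcal T_j$ has $\Pi_u(t)>e^{-\kappa_{j-1}u}$ for some
$u\in\mathcal I_{j-1}$. With $k=\lceil v/u\rceil$, the same two results give
\[
 \int_{\mathcal T_j}|F|^2\ll_*\cP^2\log Q_j
 \sum_{v\in\mathcal I_j}\sum_{u\in\mathcal I_{j-1}}
 \exp\big(-2\kappa_jv+2\kappa_{j-1}ku+k\log(11B_0k)\big).
\]
We have $\kappa_j-\kappa_{j-1}\ge\kappa/j^2$ and $ku\le v+u\le(1+2^{-j})v$. For
large $j_0$ we also have
\[
 k\log(11B_0k)\le\frac{2v\log(11B_0\log Q_j)}{\log P_{j-1}}\le\frac{\kappa v}{2j^2}.
\]
So the exponent is at most $-\kappa v/j^2$, which proves \eqref{eq:Tj}. Summing
over $j$ and taking $j_0$ large, we obtain
\begin{equation}\label{eq:good}
 \int_{[-T,T]\setminus\mathcal U}|F|^2\le\eps^2\cP^2 .
\end{equation}

\smallskip\noindent\textbf{The set $\mathcal U$.} Every $t\in\mathcal U$ has
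$\Pi_v(t)>e^{-\kappa v}$ for some $v\in\mathcal I_J$. Here
$L^{1/3}\le v\le L^{1/2}$. Put $k=\lceil L/v\rceil$ and write
$\Pi_v(t,\xi)^k=\sum a(n)n^{-1-it}$. This polynomial is supported on
$X<n\le X^{1+o(1)}$. Its coefficients satisfy $|a(n)|\le k!B_0^k=X^{o(1)}$, and
$\sum|a(n)|/n\le1$ by \eqref{eq:cell}.

For $1$-spaced points $t_i\in[-X,X]$, the discrete mean-value theorem
\cite[Theorem 9.4]{IK04} states that
\[
 \sum_i\Big|\sum_{n\le N}c_nn^{-it_i}\Big|^2\ll(X+N)\log(2N)\sum_{n\le N}|c_n|^2.
\]
With H\"older's inequality it gives $\sum_i\Pi_v(t_i)^{2k}\le X^{o(1)}$. Hence a
$1$-spaced subset of $\mathcal U$ has at most $X^{2\kappa+o(1)}$ points. Therefore
\[
 \mathcal U'=\mathcal U\cup\big([t_0-L,t_0+L]\cap[-T,T]\big)
\]
is thin.

Let $\mu=\sum_ng(n)W(n/X)\delta_n-cu^{it_0}W(u/X)\,du$. Then
\[
 \hat\mu=F-F_0,\qquad F_0(t)=cX^{i(t_0-t)}\widetilde W(t_0-t).
\]
Lemma \ref{lem:pointwise} gives $\hat\mu\ll_\gamma\eps_1\cP$ on $\mathcal U'$. We
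have $|F(t)|\le\int|\widetilde W(\tau)G(t+\tau)|\,d\tau$. Applying
\eqref{eq:Gthin} to the translates of $\mathcal U'$, and using $c\ll_\gamma\cP$,
we get $\int_{\mathcal U'}|\hat\mu|\ll_\gamma\cP$. So
$\int_{\mathcal U'}|\hat\mu|^2\ll_\gamma\eps_1\cP^2$. On the rest of $[-T,T]$ we
use \eqref{eq:good} for $F$ and the decay of $\widetilde W$ for $F_0$. By the
choice of $\eps_1$,
\begin{equation}\label{eq:central}
 \int_{-T}^T|\hat\mu|^2\ll\eps^2\cP^2 .
\end{equation}

\smallskip\noindent\textbf{The range $|t|>T$.} For $T'\ge T$, Lemma
\ref{lem:sieve} gives
\[
 \int_{-T'}^{T'}|F|^2\ll_*T'Y\cP/X+\cP^2\ll(T'/T)\cP^2.
\]
Also $\int_\R|F_0|^2\ll_*\cP^2$. Summing over dyadic $T'$, we get
\[
 \int_{|t|>T}|\hat\mu(t)|^2\frac{X^2}{h^2t^2}\,dt
 \ll_*\Big(\frac X{hT}\Big)^2\cP^2=\Big(\frac{C_1Q_{j_0}}K\Big)^2\cP^2 .
\]
For large $K$ the integral is therefore at most $\eps^2\cP^2$.

Combine this with \eqref{eq:central} and Lemma \ref{lem:parseval}. Since $W=1$ on
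$[1,3]$, we obtain
\[
 \frac1X\int_X^{2X}\Big|S_h(g;x)-\frac ch\int_x^{x+h}u^{it_0}du\Big|^2dx\ll\eps^2\cP^2 .
\]
Part (a) now follows from the Cauchy--Schwarz inequality, Lemma \ref{lem:approx}
and \eqref{eq:L1}.
\end{proof}

\end{document}
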